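\documentclass[aps,pra,twocolumn,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}

\title{Resolution Dependence of Surface-Code Thresholds\\
under Digitized Hybrid Continuous-Variable and Discrete Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The threshold of a code built from Gottesman--Kitaev--Preskill (GKP) qubits depends on how finely the continuous syndrome is digitized. This dependence has so far been estimated by simulating particular codes and decoders. We derive it for every outer stabilizer code, allowing arbitrary additional Pauli noise. If Gaussian shifts are rounded to multiples of $\sqrt\pi/M$, the maximum-likelihood threshold obeys $\sigma_M^2=\sigma_\infty^2-\pi/(12M^2)+O(M^{-4})$ whenever the analog threshold $\sigma_\infty$ is positive and finite. No other $M$-valued record improves the order $M^{-2}$. For hard decisions ($M=1$) we show that $\sigma_\infty\ge\Phi(\sigma_1)>\sigma_1$ for an explicit function $\Phi$, and we construct planar codes that attain equality. For the square-lattice surface code, analog information provably raises the threshold by at least $3\%$, and four bits per quadrature come within $0.03$~dB of the analog threshold. All of these statements follow from inequalities that hold at every code size.
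\end{abstract}

\maketitle

\section{Introduction}
Measuring the stabilizers of a GKP qubit returns real numbers \cite{gkp}. An outer decoder receives a digitized version of them, or none at all. A threshold for such a system therefore depends on the resolution of the record as well as on the code and the decoder.

Wayo \emph{et al.} \cite{wayo} compare matching-style, Union-Find, and neural-guided decoders after Gaussian shifts have been rounded to Pauli faults. For matching they find the crossings $\sigma_c=0.4707$ at $d=3,5$ and $\sigma_c=0.3275$ at $d=5,7$. They make no asymptotic claim for this model and leave open what the discarded information is worth. A companion paper notes that, after rounding, the decoding problem is that of ordinary Pauli noise \cite{wayo2}.

We address three questions about the infinite-size threshold. How much does every code lose under hard decisions? How does the loss vanish as the resolution grows? How many bits are provably enough? The main result answers the second question exactly: to leading order, digitization costs each code the same amount of noise variance, whatever the value of its threshold.

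Simulations show that analog information raises the surface-GKP threshold from $0.54$--$0.55$ to about $0.6$ \cite{fukui,vuillot}. Exact maximum-likelihood decoding up to $d=39$ places it near $0.6065$ \cite{linnoh}. Soft information also helps with ordinary qubit readout \cite{pattison}, where about one byte per measurement was found to be sufficient \cite{hanisch}.

Rigorous work has mostly bounded individual thresholds, for example for matching \cite{dennis} and Union-Find \cite{yoshida}. Such bounds are too far apart to separate the analog and digitized models. We know of no earlier theorem that quantifies their separation.

\subsection{Channel Comparison as the Analytical Platform}
We compare two thresholds without locating either one. The tool is the less-noisy order on channels \cite{korner}, in its $\chi^2$ form \cite{makur}. This order is known to pass to product channels \cite{sutter}, and it underlies information-percolation bounds \cite{pw,abbe}. Roozbehani and Polyanskiy \cite{rp} showed that the binary symmetric and erasure channels are its extremes at fixed $\chi^2$ capacity. Our hard-decision inequality is an application of their lemma, and the codes that attain it adapt reconstruction on trees \cite{ekps}.

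That rounding with step $\delta$ resembles added variance $\delta^2/12$ goes back to Sheppard \cite{sheppard}. The resulting loss of divergence or Fisher information for a single observation is also classical \cite{poor,farias}. Those expansions do not directly control a threshold, because a small error per mode accumulates over an unbounded number of modes. Our contribution is to place the rounded channel between two Gaussian channels in the less-noisy order, with variances that differ by $O(\delta^4)$. This comparison does not deteriorate with code size.

\section{Methodology}
\subsection{Noise Models}
Let $a=\sqrt\pi$. For square GKP qubits, each decoded quadrature $j=1,\dots,n$ suffers an independent shift $\xi_j\sim\mathcal N(0,\sigma^2)$, and $\xi_j\bmod a$ is measured. At resolution $M\in\{1,2,\dots\}$, write
\begin{equation}
\mathrm{round}(M\xi_j/a)=Mn_j+\rho_j,
\end{equation}
with integers $n_j$ and $-M/2<\rho_j\le M/2$. Both $\rho_j$ and $\xi_j-an_j$ are functions of the measured value. The inner stage undoes $\xi_j-an_j$, which leaves the Pauli fault $b_j=n_j\bmod2$. It passes the record $\rho_j$ to the outer decoder. Table~\ref{tab:modes} lists the cases.

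\begin{table}[t]
\caption{Digitization modes for square GKP qubits.}
\label{tab:modes}
\begin{tabular}{lll}
\toprule
Mode & Resolution & Record per quadrature\\
\midrule
Hard decision \cite{wayo} & $M=1$ & none\\
Finite precision & $1<M<\infty$ & $\log_2M$ bits\\
Analog & $M=\infty$ & $\xi_j\bmod a$\\
\bottomrule
\end{tabular}
\end{table}

The main theorem allows a general inner code. A block is specified by stabilizer and logical lattices $\Lambda_S\subsetneq\Lambda_L$ of full rank in $\mathbb R^r$. Its Pauli group is $A=\Lambda_L/\Lambda_S$. Blocks suffer independent shifts $\xi_j\sim\mathcal N(0,\Sigma)$.

Fix a bounded fundamental cell $V$ of $\Lambda_L$ with $V=-V$ up to a null set. Let $\Gamma$ be the covariance of the uniform distribution on $V$. Rounding returns the point $k_j\in\Lambda_L/M$ with $\xi_j\in k_j+V/M$. Write $k_j=n_j+\rho_j$, with $n_j\in\Lambda_L$ and $\rho_j$ taken from a fixed list of coset representatives. The fault is $b_j=n_j\bmod\Lambda_S$. For $M=\infty$, decompose $\xi_j=n_j+\rho_j$ with $\rho_j\in V$ instead. The square code has $r=1$, $\Lambda_L=a\mathbb Z$, $\Lambda_S=2a\mathbb Z$, $V=[-a/2,a/2)$, and $\Gamma=\pi/12$.

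The discrete part of the noise is a further fault $e$ in a finite abelian group. Its law is arbitrary but fixed, and it is independent of the shifts. An \emph{outer problem} consists of this law and two homomorphisms, giving the syndrome $s=S(b,e)$ and the logical label $\ell=\lambda(b,e)$. This covers any stabilizer code, decoded in one sector or in both, and repeated syndrome rounds with Pauli faults.

\subsection{Decoders Compared}
A decoder sees $(s,\rho)$ and guesses $\ell$. The maximum-likelihood decoder returns the most probable label. No decoder with the same input does better, so its threshold bounds those of matching, Union-Find, and learned decoders from above. For the planar surface code under the Gaussian shifts alone, it runs in polynomial time \cite{bsv,linnoh}. We also use the decoder that draws a label from the posterior distribution.

\subsection{Metrics}
Let $\pi_\ell$ be the posterior. The logical error rates of these two decoders are
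\begin{equation}
P_M=1-\E\max_\ell\pi_\ell,\qquad G_M=1-\E\sum_\ell\pi_\ell^2 ,
\end{equation}
regarded as functions of $\Sigma$, or of $\sigma^2$ when $\Sigma=\sigma^2I$. Since $(\max\pi_\ell)^2\le\sum\pi_\ell^2\le\max\pi_\ell$,
\begin{equation}
P_M\le G_M\le2P_M. \label{eq:PG}
\end{equation}
For a sequence of outer problems, the threshold is
\begin{equation}
\sigma_M=\sup\{\sigma>0:\ P_M(\sigma^2)\to0\}.
\end{equation}
By Eq.~\eqref{eq:PG}, $G_M$ gives the same value.

Two single-mode quantities describe the square code. Let $f_+$ and $f_-$ be the densities of $\xi$ and $a+\xi$ modulo $2a$, and let $p(\sigma)$ be the probability that $\mathrm{round}(\xi/a)$ is odd. Define
\begin{equation}
\theta(\sigma)=1-2p(\sigma),\quad
\eta(\sigma)=\frac12\int_0^{2a}\frac{(f_+-f_-)^2}{f_++f_-}\,dy .
\end{equation}
Both decrease continuously and strictly from $1$ to $0$ (Claim~\ref{c:square}). Hence the equation
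\begin{equation}
\eta\bigl(\Phi(\sigma)\bigr)=\theta(\sigma)^2 \label{eq:Phi}
\end{equation}
defines a continuous increasing function $\Phi$.

\section{Results}
Proofs are given in Appendix~\ref{app}.

\subsection{Baseline Comparison of Hard and Analog Records}
\begin{theorem}\label{t:hard}
Let the inner code be the square GKP code.

(i) For every outer problem and every $\sigma>0$,
\begin{equation}
G_\infty\bigl(\Phi(\sigma)^2\bigr)\le G_1(\sigma^2).
\end{equation}
If $0<\sigma_1<\infty$, then $\sigma_\infty\ge\Phi(\sigma_1)>\sigma_1$.

(ii) For every $\sigma>0$ there is a family of surface codes on planar graphs whose bit-flip sector has $\sigma_1=\sigma$ and $\sigma_\infty=\Phi(\sigma)$. If $\theta(\sigma)^2\ge(\sqrt5-1)/2$, which holds up to $\sigma\approx0.55$, the same equalities hold when both sectors are decoded.
\end{theorem}

Suppose that any hard-decision decoder, including the three in Ref.~\cite{wayo}, has logical error rate $\varepsilon$ at noise $\sigma$. By part (i) and Eq.~\eqref{eq:PG}, analog decoding of the same code has error rate at most $2\varepsilon$ at the larger noise $\Phi(\sigma)$. Part (ii) shows that $\Phi$ is the best guarantee valid for all codes.

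With $Q$ the standard normal tail probability, closed-form lower bounds on $\Phi$ follow from
\begin{equation}
\eta(\sigma)\ge\max\Bigl\{\sech(\pi\sigma^2),\ 1-2\pi Q\Bigl(\frac a{2\sigma}\Bigr)\Bigr\}. \label{eq:etabounds}
\end{equation}

\subsection{Resolution-Dependent Threshold Trends}
The next statement is our main result.

\begin{theorem}\label{t:main}
Fix $(\Lambda_S,\Lambda_L,V)$ and a compact set $\mathcal K$ of positive-definite matrices. There are constants $C$ and $M_0$, depending only on these data, such that for every outer problem, every $\Sigma\in\mathcal K$, and every $M\ge M_0$,
\begin{equation}
G_\infty(\Sigma+B_-)\le G_M(\Sigma)\le G_\infty(\Sigma+B_+), \label{eq:sandwich}
\end{equation}
where $B_\pm=\Gamma/M^2\pm CI/M^4$. If $\Gamma=\gamma I$ and $0<\sigma_\infty<\infty$, then
\begin{equation}
\sigma_M^2=\sigma_\infty^2-\frac{\gamma}{M^2}+O(M^{-4}). \label{eq:law}
\end{equation}
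\end{theorem}

The square code has $\gamma=\pi/12$. The hexagonal GKP qubit with Voronoi cells has $\gamma=5\pi/(36\sqrt3)$. The constant in Eq.~\eqref{eq:sandwich} does not depend on the distance, so digitization translates the whole family of curves $G$ by a common amount, up to $O(M^{-4})$. Each additional bit per quadrature divides the leading loss by four.

The constants $C$ and $M_0$ come from compactness. The following theorem gives a fully explicit one-sided bound and a converse for arbitrary records.

\begin{theorem}\label{t:explicit}
Let the inner code be the square GKP code.

(i) If $\sigma\le2$ and $M^2\ge2+2\sigma^{-4}$, then for every outer problem
\begin{equation}
G_M(\sigma^2)\le G_\infty\Bigl(\sigma^2+\frac1{\pi(M^2-1-2\sigma^{-4})}\Bigr). \label{eq:explicit}
\end{equation}

(ii) Suppose $0<\sigma_\infty<\infty$. There is $c>0$, depending only on $\sigma_\infty$, with the following property. If each record is any measurable function of $\xi_j\bmod a$ taking at most $K$ values, then the squared threshold is at most $\sigma_\infty^2-c/K^2$.
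\end{theorem}

The leading coefficient $1/\pi$ in Eq.~\eqref{eq:explicit} exceeds the exact value $\pi/12$ by $22\%$. By part (ii), no record of finite size attains the analog threshold, and nonuniform bins can improve only the constant.

\subsection{Threshold Estimates for the Square Lattice}
\begin{corollary}
For the planar surface code with $d^2+(d-1)^2$ square GKP qubits and no further noise, $0.42\le\sigma_1\le0.62$ and $0.48\le\sigma_\infty\le0.8$. Equation~\eqref{eq:law} holds with $\gamma=\pi/12$, and
\begin{equation}
\sigma_\infty\ge1.03\,\sigma_1,\qquad
\sigma_{16}^2\ge\sigma_\infty^2-0.0015 .
\end{equation}
In particular, $\sigma_{16}>0.478$, and a four-bit record loses less than $0.03$~dB.
\end{corollary}

The two enclosing intervals come from standard path-counting and erasure arguments. They overlap, so they cannot by themselves give either of the displayed inequalities.

A stronger conclusion is available if one accepts the numerical value $p\approx0.109$ of the optimal Pauli threshold \cite{hpp}, which corresponds to $\sigma_1\approx0.553$. Decodability at $p=0.109$ and Eq.~\eqref{eq:etabounds} give
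\[
\sigma_\infty^2\ge\pi^{-1}\operatorname{arcosh}(0.782^{-2})>0.584^2 .
\]
The code-independent guarantee thus accounts for more than half of the simulated gain from $0.553$ to $0.6065$.

\subsection{Comparison with Previous Studies}
Table~\ref{tab:lit} summarizes the closest results. Our bound $\sigma_{16}>0.478$ is asymptotic and lies above both crossings of Ref.~\cite{wayo}. It uses a richer record and the optimal decoder, so it is not a correction of those finite-distance values.

\begin{table*}[t]
\caption{Earlier results on digitized and analog decoding, and the present theorems.}
\label{tab:lit}
\begin{tabular}{llll}
\toprule
Study & Code & Method & Result\\
\midrule
Wayo \emph{et al.} \cite{wayo} & Surface, $d\le9$ & Simulation & Crossings $0.4707$ and $0.3275$ at $M=1$\\
Fukui \emph{et al.} \cite{fukui} & Surface & Simulation & About $0.54$ (hard) and $0.607$ (analog)\\
Lin and Noh \cite{linnoh} & Surface, $d\le39$ & Simulation & $\sigma_\infty\approx0.6065$\\
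Hanisch \emph{et al.} \cite{hanisch} & Repetition & Experiment & About one byte of soft readout suffices\\
Dennis \emph{et al.} \cite{dennis} & Surface & Proof & Lower bound on the Pauli threshold\\
Theorem~\ref{t:hard} & Any & Proof & $\sigma_\infty\ge\Phi(\sigma_1)$, with $\Phi$ optimal\\
Theorem~\ref{t:main} & Any & Proof & $\sigma_\infty^2-\sigma_M^2=\pi/(12M^2)+O(M^{-4})$\\
Theorem~\ref{t:explicit} & Any & Proof & Explicit bound at finite $M$; order $M^{-2}$ is optimal\\
\bottomrule
\end{tabular}
\end{table*}

\section{Discussion}
The outer code affects a single block only by setting a prior for its input and a direction in which that prior depends on the logical label. Rounding and added Gaussian noise remove the same amount of information to leading order, for every prior and every direction. This is why the coefficient in Eq.~\eqref{eq:law} is independent of the code.

The law also offers a check on simulations. With optimal decoding, the quantity $\sigma_M^2+\pi/(12M^2)$ must be independent of $M$ up to $O(M^{-4})$.

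\subsection{Scope and Validity Controls}
The shifts must be independent between blocks, although they may be correlated within a block. The proof of Eq.~\eqref{eq:sandwich} treats one block at a time, so finitely many block types may be mixed. Gate noise of this form arises with teleportation-based GKP correction \cite{ncb}. Shifts that propagate through a whole circuit are not covered.

The thresholds are those of optimal decoding. We do not prove that matching or Union-Find follows Eq.~\eqref{eq:law}, and we do not order these two decoders. The exact value of $\sigma_\infty$ for the square lattice remains undetermined. The codes in Theorem~\ref{t:hard}(ii) have checks of unbounded weight. No simulation was run for this work.

\section{Conclusion and Future Work}
For optimal decoding, the threshold cost of fine digitization equals the variance of the rounding error, up to fourth order in the step. The cost of hard decisions has a sharp lower bound valid for all codes. Both hold in the presence of arbitrary additional Pauli noise.

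Natural next steps are an analogue of Eq.~\eqref{eq:law} for matching, an extension to propagating shifts, and the best hard-decision gap for codes with bounded check weight.

\appendix
\section{Derivations and Proofs}\label{app}
\subsection{From Syndromes to Channels}
Let $\mathbb T=\mathbb R^r/\Lambda_S$.

\begin{claim}\label{c:channel}
Each outer problem determines a joint law of $(L,R_0,X_1,\dots,X_n)$ with $X_j\in A$, not depending on $\Sigma$ or $M$, with the following property. The numbers $P_M$ and $G_M$ are the error rates for estimating $L$ from $R_0$ and the outputs $Y_j=X_j+\xi_j\in\mathbb T$, where $Y_j$ is rounded to its cell if $M<\infty$.
\end{claim}
\begin{proof}
Take $X$ uniform on $A^n$ and independent of $(\xi,e)$. Put $R_0=S(-X,e)$ and $L=\lambda(-X,e)$. Knowing the rounded $Y_j$ is equivalent to knowing $\rho_j$ and $Z_j=X_j+b_j$. The vector $Z$ is uniform and independent of $(\xi,e)$, and
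\[
s=S(Z,0)+R_0,\qquad \ell=\lambda(Z,0)+L .
\]
The observation is therefore equivalent to $(Z,\rho,s)$. The posterior of $L$ is a known translate of the posterior of $\ell$ given $(\rho,s)$.
\end{proof}

For the square code, the same proof applies to any record that is a function of $\xi_j\bmod a$. A record with $K$ values corresponds to a function of $Y_j$ with at most $2K$ values.

In this form, $G$ is defined for any channel $W$ on $A$. Processing the outputs cannot decrease $G$, by convexity of the square. Hence $G_M\ge G_\infty$, and $G_\infty(\sigma^2)$ is nondecreasing in $\sigma$.

Let $W$ have output densities $w_x$, and write $w_g=\sum_xg_xw_x$. For a probability vector $\mu$ and a real vector $g$ with zero sum supported in the support of $\mu$, define
\begin{equation}
J_W(\mu,g)=\int\frac{w_g^2}{w_\mu}.
\end{equation}
The next claim is the product property of the less-noisy order \cite{sutter,makur} in the form that we need.

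\begin{claim}\label{c:replace}
If $J_W\ge J_{W'}$ for all $(\mu,g)$, then $G(W)\le G(W')$ for every outer problem.
\end{claim}
\begin{proof}
Replace the channels one at a time. At step $j$, let $R$ consist of $R_0$ and all outputs other than $Y_j$. Let $\pi_l=\Pr(L=l\mid R)$, let $\mu^l$ be the law of $X_j$ given $R$ and $L=l$, and let $\mu=\sum_l\pi_l\mu^l$. These quantities do not depend on the $j$th channel. Bayes' rule gives
\begin{align*}
\E\Bigl[\sum_l\Pr(l\mid R,Y_j)^2\Bigm|R\Bigr]
&=\sum_l\pi_l^2\int\frac{w_{\mu^l}^2}{w_\mu}\\
&=\sum_l\pi_l^2\bigl[1+J_W(\mu,\mu^l-\mu)\bigr].
\end{align*}
The right side does not increase when $W$ is replaced by $W'$.
\end{proof}

For binary input, label the inputs $\pm1$. It suffices to take $\mu_\pm=(1\pm m)/2$ with $|m|<1$ and $g_\pm=\pm1/2$. We write $J(m)$ for the result. Put
\[
t=\frac{w_+-w_-}{w_++w_-},
\]
and let $\bar\E$ denote the average over outputs under a uniform input. Call $W$ symmetric if $t$ and $-t$ have the same law under $\bar\E$. Put $\eta_W=\bar\E t^2$.

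\begin{claim}[Ref.~\cite{rp}]\label{c:extreme}
For symmetric $W$, the value $G(W)$ is at most that of the binary symmetric channel with flip probability $(1-\sqrt{\eta_W})/2$. It is at least that of the channel that erases with probability $1-\eta_W$.
\end{claim}
\begin{proof}
We have $J(m)=\bar\E[t^2/(1+mt)]=\bar\E[t^2/(1-m^2t^2)]$. Jensen's inequality and $t^2\le1$ give
\[
\frac{\eta_W}{1-m^2\eta_W}\le J(m)\le\frac{\eta_W}{1-m^2}.
\]
The two bounds are the values of $J$ for the two named channels. Apply Claim~\ref{c:replace}.
\end{proof}

\subsection{Rounding and Added Noise}
Let $f_x$ be the density of $x+\xi$ on $\mathbb T$. Put $f=\sum\mu_xf_x$, $h=\sum g_xf_x$, and $u=h/f$. Define
\[
J(\Sigma)=\int_{\mathbb T}fu^2,\qquad
D(\Sigma)=\int_{\mathbb T}f\,\nabla u\,\nabla u^{\mathsf T},
\]
and let $J_M(\Sigma)$ be the value of $J$ for the rounded channel.

Let $\mathcal K'$ be a compact convex set of positive-definite matrices containing a neighborhood of $\mathcal K$. The parameters $\Sigma\in\mathcal K'$, $\mu$ in the closed simplex, and $g$ with zero sum and $|g|=1$ range over a compact set. Each $f_x$ is smooth and strictly positive. On this set, therefore, $f$ is bounded away from zero, and the derivatives of $f$ and $u$ of any fixed order in $y$ and $\Sigma$ are bounded. All estimates in this subsection are uniform over the set.

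\begin{claim}\label{c:heat}
There is $c_0>0$ with $\tr D\ge c_0$. For every symmetric matrix $B$,
\begin{equation}
\frac{d}{d\tau}J(\Sigma+\tau B)=-\tr\bigl[BD(\Sigma+\tau B)\bigr]. \label{eq:heat}
\end{equation}
Moreover,
\begin{equation}
J_M(\Sigma)=J(\Sigma)-M^{-2}\tr[\Gamma D(\Sigma)]+O(M^{-4}). \label{eq:round}
\end{equation}
\end{claim}
\begin{proof}
If $\tr D=0$, then $u$ is constant. Since $\int fu=\sum g_x=0$, this forces $h=0$. The Fourier coefficients of $h$ are proportional to $e^{-k^{\mathsf T}\Sigma k/2}\sum_xg_xe^{-ik\cdot x}$. Every character of $A$ is the restriction of a character of $\mathbb T$, so $g=0$, a contradiction. Compactness now gives $c_0$.

Equation~\eqref{eq:heat} is a de Bruijn-type identity \cite{stam}. Both $f$ and $h$ solve $\partial_\tau=\frac12\nabla\cdot B\nabla$. Integration by parts gives
\begin{align*}
\partial_\tau J&=\int(2u\,\partial_\tau h-u^2\partial_\tau f)\\
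&=-\int\nabla u\cdot B(\nabla h-u\nabla f)
=-\int f\,\nabla u\cdot B\nabla u .
\end{align*}

For Eq.~\eqref{eq:round}, let $\epsilon=1/M$. The cells $\Omega=z+\epsilon V$ tile $\mathbb T$, and $J_M=\sum_\Omega(\int_\Omega fu)^2/\int_\Omega f$. Hence
\begin{equation}
J-J_M=\sum_\Omega\min_{c\in\mathbb R}\int_\Omega f(u-c)^2. \label{eq:loss}
\end{equation}
With $\tilde u=u-u(z)$, the term for $\Omega$ equals
\[
\int_\Omega f\tilde u^2-\Bigl(\int_\Omega f\tilde u\Bigr)^2\Big/\int_\Omega f .
\]
Expand about $z$. Terms of odd degree integrate to zero because $V=-V$. With $F=f\,\nabla u\cdot\Gamma\nabla u$, this gives
\begin{align*}
\int_\Omega f\tilde u^2&=|\Omega|\,[\epsilon^2F(z)+O(\epsilon^4)],\\
\int_\Omega f\tilde u&=|\Omega|\,O(\epsilon^2),\\
\int_\Omega F&=|\Omega|\,[F(z)+O(\epsilon^2)].
\end{align*}
The term for $\Omega$ is therefore $\epsilon^2\int_\Omega F+O(\epsilon^4|\Omega|)$. Summing over cells proves Eq.~\eqref{eq:round}.
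\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose $C\le M^2$ and $\Sigma+B_\pm\in\mathcal K'$. Then $\|B_\pm\|\le(\|\Gamma\|+1)M^{-2}$. Equations~\eqref{eq:heat} and \eqref{eq:round}, with Taylor's theorem in $\Sigma$, give
\[
\bigl|J_M(\Sigma)-J(\Sigma+B_\pm)\mp CM^{-4}\tr D(\Sigma)\bigr|\le C_1M^{-4},
\]
where $C_1$ does not depend on $C$. Take $C=C_1/c_0$, and then take $M_0$ large enough for the two assumptions to hold. We obtain
\[
J(\Sigma+B_+)\le J_M(\Sigma)\le J(\Sigma+B_-)
\]
for all $\mu$ and all unit $g$. Homogeneity extends this to all $g$, and Claim~\ref{c:replace} gives Eq.~\eqref{eq:sandwich}.

For Eq.~\eqref{eq:law}, let $\mathcal K=\{vI:\sigma_\infty^2/2\le v\le\sigma_\infty^2\}$. For $v$ in this range, $G_M(v)\to0$ if $v+\gamma M^{-2}+CM^{-4}<\sigma_\infty^2$, and $G_M(v)\not\to0$ if $v+\gamma M^{-2}-CM^{-4}>\sigma_\infty^2$. For $v>\sigma_\infty^2$ we have $G_M(v)\ge G_\infty(v)\not\to0$. Thus $|\sigma_M^2-\sigma_\infty^2+\gamma M^{-2}|\le CM^{-4}$ for large $M$.
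\end{proof}

\subsection{The Square GKP Channel}
From now on, $v=\sigma^2$, $q=e^{-\pi v/2}$, and a prime denotes $\partial_y$. In terms of Jacobi theta functions of nome $q$,
\[
f_+(y)=\frac{\vartheta_3(ay/2)}{2a},\qquad f_-(y)=\frac{\vartheta_4(ay/2)}{2a}.
\]
We use the standard product formulas and the identity $\frac{d}{dz}(\vartheta_3/\vartheta_4)=-\vartheta_2(0)^2\vartheta_1\vartheta_2/\vartheta_4^2$ \cite{ww}. For $f_+$ and for the Wronskian $\mathcal W=f_+'f_--f_+f_-'$, they give
\begin{align}
f_+={}&\frac1{2a}\prod_{k\ge1}(1-q^{2k})\,\bigl|1+q^{2k-1}e^{iay}\bigr|^2,\label{eq:prod}\\
\mathcal W={}&-\frac{q\sin ay}{a}\prod_{k\ge1}(1-q^{4k})^4\,\bigl|1-q^{4k}e^{2iay}\bigr|^2.\label{eq:wr}
\end{align}
In particular, $f_+'<0$ and $t'<0$ on $(0,a)$, and $t$ has the sign of $\cos ay$.

\begin{claim}\label{c:square}
The functions $\theta$ and $\eta$ decrease continuously and strictly from $1$ to $0$. They satisfy $\theta^2<\eta\le\theta\le4q/\pi$ and Eq.~\eqref{eq:etabounds}.
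\end{claim}
\begin{proof}
We have $\theta=\bar\E|t|$ and $\eta=\bar\E t^2$, and $|t|\le1$ is not constant. Hence $\theta^2<\eta\le\theta$. The Fourier series of $\operatorname{sgn}\cos ay$ gives the alternating series
\[
\theta=\frac4\pi\sum_{k\ge0}\frac{(-1)^kq^{(2k+1)^2}}{2k+1}\le\frac{4q}\pi .
\]
Also $\partial_v\theta=2f_+'(a/2)<0$, and $\partial_v\eta<0$ by Claim~\ref{c:heat} at $m=0$. The limits follow, since $\theta\to1$ as $\sigma\to0$.

By the Cauchy--Schwarz inequality,
\[
\eta\ge\frac{(\bar\E[t\cos ay])^2}{\bar\E\cos^2ay}=\frac{2q^2}{1+q^4}=\sech\pi v .
\]

For the other bound, $1-\eta$ is the least mean-square error in estimating a uniform input $\pm1$. Put $\kappa=a/(2v)$ and use the estimator $\tanh\kappa(a/2-\operatorname{dist}(y,2a\mathbb Z))$, which changes sign under $y\mapsto y+a$. Let $\varphi$ be the density of $\xi$. Since $\operatorname{dist}(\xi,2a\mathbb Z)\le|\xi|$,
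\begin{align*}
1-\eta&\le2\int_{\mathbb R}\varphi(a/2+y)(1+\tanh\kappa y)^2\,dy\\
&=4\varphi(a/2)\int_0^\infty e^{-y^2/2v}\sech\kappa y\,dy .
\end{align*}
Under the probability measure $\kappa e^{-\kappa y}dy$, the function $e^{-y^2/2v}$ is decreasing, while $e^{\kappa y}\sech\kappa y$ is increasing with mean $\pi/2$. Chebyshev's association inequality bounds the last line by
\[
2\pi\varphi(a/2)\int_0^\infty e^{-y^2/2v-\kappa y}dy=2\pi Q(a/2\sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}(i)]
At $M=1$ the channel is binary symmetric with flip probability $(1-\theta)/2$. The analog channel is symmetric, and $\eta_W=\theta(\sigma)^2$ at noise $\Phi(\sigma)$. Claim~\ref{c:extreme} gives the inequality. The threshold bound follows from continuity of $\Phi$, and $\Phi(\sigma)>\sigma$ follows from $\eta>\theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:explicit}(i)]
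Fix $m$, so that $f=\mu_+f_++\mu_-f_-$ and $h=(f_+-f_-)/2$. Put $\psi=\ln f$. We first show that, for $v\le2\pi$,
\begin{equation}
\partial_v\psi\le\frac{\pi}{2v^2}. \label{eq:beta}
\end{equation}
Since $f$ is a mixture of translates of $f_+$, it suffices to treat $f_+$. For $0<x<1$ and real $\alpha$,
\begin{equation}
\bigl|\partial_x\ln|1+xe^{i\alpha}|^2\bigr|\le\frac2{1-x}, \label{eq:factor}
\end{equation}
and the derivative equals $-2/(1-x)$ at $\alpha=\pi$. By Eq.~\eqref{eq:prod}, $\partial_v\ln f_+$ is therefore largest at $y=a$.

With $\nu_k=e^{-2\pi k(k+1)/v}$, we have
\[
f_+(a)=2(2\pi v)^{-1/2}e^{-\pi/2v}\sum_{k\ge0}\nu_k .
\]
So Eq.~\eqref{eq:beta} holds if $\sum_k(k+1)x_k\nu_k\le\sum_k\nu_k$, where $x_k=4\pi k/v$. For $k\ge1$ and $v\le2\pi$ we have $x_k/2\ge1/k$, and hence
\[
k(\nu_{k-1}-\nu_k)=k\nu_k(e^{x_k}-1)\ge(k+1)x_k\nu_k .
\]
The left side sums to $\sum_{k\ge0}\nu_k$, which proves Eq.~\eqref{eq:beta}. Write $\beta=\pi/(2v^2)$.

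Next we bound the rounding loss by a Payne--Weinberger argument \cite{payne}. On a cell of length $a/M$, let $\phi$ be the Neumann eigenfunction of $-(f\phi')'/f$ with the least positive eigenvalue $\lambda_1$. The function $\chi=\sqrt f\,\phi'$ vanishes at both endpoints and satisfies
\[
-\chi''+\bigl(\psi'^2/4-\psi''/2\bigr)\chi=\lambda_1\chi .
\]
Since $\psi''\le f''/f=2\partial_v\psi\le2\beta$, we get $\lambda_1\ge\pi M^2-\beta$, which is positive by hypothesis. Equation~\eqref{eq:loss} then gives
\begin{equation}
J(v)-J_M(v)\le\frac{D(v)}{\pi M^2-\beta}. \label{eq:poincare}
\end{equation}

Finally we bound the loss caused by added noise from below. Since $u'=\mathcal W/(2f^2)$, we have $D=\int\mathcal W^2/(4f^3)$. By Eq.~\eqref{eq:factor}, each factor of the product in Eq.~\eqref{eq:wr} decreases with $q$. Thus $|\mathcal W|e^{\pi v/2}$ is nondecreasing in $v$. Together with Eq.~\eqref{eq:beta}, this gives
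\[
D(v+\tau)\ge e^{-(\pi+3\beta)\tau}D(v)\qquad(v+\tau\le2\pi).
\]
Integrating Eq.~\eqref{eq:heat} and using $e^{-x}\le1/(1+x)$,
\[
J(v)-J(v+\tau)\ge\frac{D(v)}{1/\tau+\pi+3\beta}.
\]
Choose $1/\tau=\pi M^2-\pi-4\beta=\pi(M^2-1-2v^{-2})$. The hypotheses give $\tau\le1/\pi$ and $v+\tau<2\pi$. Comparison with Eq.~\eqref{eq:poincare} yields $J_M(v)\ge J(v+\tau)$ for every $m$. Apply Claim~\ref{c:replace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:explicit}(ii)]
Let $v\in[\sigma_\infty^2/2,\sigma_\infty^2]$ and $|m|\le1$. We have $u=t/(1+mt)$, so $|u'|\ge|t'|/4$. On $[a/4,3a/4]$, the function $u$ is monotone, and $|u'|\ge c_1>0$ and $f\ge c_2>0$ uniformly in $v$ and $m$.

As in Eq.~\eqref{eq:loss}, the record lowers $J$ by $\int f(u-\bar u)^2$, where $\bar u$ takes at most $2K$ values. Put $\epsilon=c_1a/(16K)$. The points of $[a/4,3a/4]$ at which $u$ is within $\epsilon$ of one of those values have total length at most $4K\epsilon/c_1=a/4$. The loss is therefore at least $c_2a\epsilon^2/4$.

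By Eq.~\eqref{eq:heat}, $J(v)-J(v+\tau)\le c_3\tau$ for $\tau\le1$. For a small enough $c\le\sigma_\infty^2/2$, the value of $J$ for the record is thus at most $J(v+c/K^2)$. By Claim~\ref{c:replace}, its error rate $G$ is at least $G_\infty(v+c/K^2)$. This does not tend to zero if $v>\sigma_\infty^2-c/K^2$. For $v>\sigma_\infty^2$, even the analog record fails.
\end{proof}

\subsection{Codes That Attain the Hard-Decision Bound}
We use the path bound of Ref.~\cite{dennis}. Consider a sector whose qubits are the edges of a graph and whose checks are the vertices outside two terminals. Its logical operators are the paths between the terminals. For a symmetric channel, put
\[
\zeta=\int\sqrt{w_+w_-}=\bar\E\sqrt{1-t^2}\le\sqrt{1-\eta_W}.
\]

\begin{claim}\label{c:path}
The optimal error rate is at most $\sum_{\mathcal P}\zeta^{|\mathcal P|}$, where $\mathcal P$ runs over simple paths between the terminals.
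\end{claim}
\begin{proof}
Decode by minimum weight, with log-likelihood weights. On failure, the sum of the error and the correction contains such a path $\mathcal P$. Adding $\mathcal P$ to the correction preserves the syndrome and cannot lower the weight. The log-likelihood ratios in favor of the true inputs along $\mathcal P$ therefore have a sum $\mathcal L\le0$. This event has probability at most $\E e^{-\mathcal L/2}=\zeta^{|\mathcal P|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}(ii)]
Let $\omega=\theta(\sigma)^{-2}>1$ and $N_k=2^{\lfloor k\log_2\omega\rfloor}$, so that $\omega^k/2<N_k\le\omega^k$. Take a rooted tree of depth $H$ in which each vertex at depth $k-1$ has $N_k/N_{k-1}$ children. Form $H$ copies. Merge all roots into a terminal $o$ and all leaves into a terminal $o'$. The resulting graph is planar.

Place qubits on the edges, $X$ checks on the nonterminal vertices, and $Z$ checks on the faces. This code has one logical qubit. Undetectable bit-flip errors are cuts. After subtracting a known word with syndrome $R_0$, Claim~\ref{c:channel} takes the following form. Vertices carry independent uniform signs $x_i$, the edge $ij$ has input $X_{ij}=x_ix_j$, and $L=x_ox_{o'}$. Let $W$ be a symmetric channel with $\eta_W=\eta$.

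Suppose $\omega\eta>1$. For one copy of the tree, let $U$ be the average of $\prod_{e\in\mathcal P}(t_e/\eta)$ over its $N_H$ root-to-leaf paths. Symmetry gives $\E[t_e\mid X]=\eta X_e$ and $\E[t_e^2\mid X]=\eta$. Hence $\E[U\mid X]=L$. Two paths that share exactly $k$ edges contribute $\eta^{-k}$ to the second moment. A fraction $1/N_k$ of ordered pairs share at least $k$ edges, so
\[
\E[U^2\mid X]\le\sum_{k=0}^H\frac{\eta^{-k}}{N_k}\le\frac2{1-(\omega\eta)^{-1}}.
\]
The copies are independent given $X$. By Chebyshev's inequality, the sign of their average equals $L$ except with probability $O(1/H)$.

Suppose $\omega\eta<1$. On the erasure channel of Claim~\ref{c:extreme}, unerased edges connect $o$ to $o'$ with probability at most $HN_H\eta^H\to0$. Without such a connection, $L$ remains uniform. Hence $G\to1/2$ for $W$.

The bit-flip threshold is thus located at $\eta_W=1/\omega$ for both families of channels. Hard decisions have $\eta_W=\theta^2$, so $\sigma_1=\sigma$. Equation~\eqref{eq:Phi} gives $\sigma_\infty=\Phi(\sigma)$.

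In the phase-flip sector, Claim~\ref{c:path} bounds the error rate by $H(\omega\zeta)^H$. If $\eta_W>1/\omega$, then $\omega\zeta<\sqrt{\omega^2-\omega}$. This is at most $1$ when $1/\omega\ge(\sqrt5-1)/2$. In that range the phase-flip sector is decodable throughout the decodable range of the bit-flip sector.
\end{proof}

\subsection{Square-Lattice Estimates}
\begin{proof}[Proof of the Corollary]
The two sectors are independent and equivalent, so we treat one.

\emph{Lower bounds.} The connective constant of the square lattice is less than $2.7$ \cite{pt}. Logical paths have length at least $d$ and start at one of $d$ boundary sites. By Claim~\ref{c:path}, the error rate tends to zero if $2.7\zeta<1$. For hard decisions at $\sigma=0.42$, we have $p\le2Q(2.11)<0.035$ and $\zeta=2\sqrt{p(1-p)}<0.368$. For the analog channel at $\sigma=0.48$, subadditivity of the square root gives
\[
\zeta\le\sum_{k\in\mathbb Z}e^{-\pi(2k+1)^2/(8\sigma^2)}<0.365 .
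\]

\emph{Upper bounds.} If edges are erased with probability at least $1/2$, the erased set contains a logical path with probability at least $1/2$, by self-duality of the lattice \cite{grimmett}. Claim~\ref{c:extreme} then gives $G\ge1/4$ whenever $\eta_W\le1/2$. This is the information-percolation bound \cite{pw,abbe}. By Claim~\ref{c:square}, $\theta(0.62)^2<0.49$ and $\eta(0.8)<0.47$. Theorem~\ref{t:main} therefore applies.

\emph{The $3\%$ gap.} By Theorem~\ref{t:hard}, it suffices to prove $\eta(1.03\sigma)\ge\theta(\sigma)^2$ for $0.42\le\sigma\le0.62$. Put $z=a/(2\sigma)$, so that $z<2.12$.

Suppose first that $z\ge1.6$, and let $\bar p=2Q(z)$. We have $\bar p-2Q(3z)\le p\le\bar p$ and $Q(3z)\le e^{-4z^2}Q(z)$. Hence
\[
1-\theta^2=4p(1-p)\ge4\bar p(1-\bar p)(1-10^{-4}).
\]
The function $-Q'/Q$ is increasing and is at most $z+1/z$, so
\[
Q(z/1.03)\le Q(z)\,e^{0.02913(z^2+1)}.
\]
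By Eq.~\eqref{eq:etabounds}, it is enough that
\[
0.02913(z^2+1)\le\ln(4/\pi)+\ln(1-\bar p)-0.0002 .
\]
On $[1.6,1.8]$ we have $\bar p<0.1097$. The left side is below $0.124$ and the right side is above $0.125$. On $[1.8,2.12]$ we have $\bar p<0.072$. The left side is below $0.161$ and the right side is above $0.166$.

Suppose next that $z<1.6$. Then $x=\pi\sigma^2$ lies in $[0.96,1.21]$. By Eq.~\eqref{eq:etabounds} and $\theta\le4q/\pi$, it is enough that $e^{-x}\cosh(1.0609x)\le\pi^2/16$. The left side is convex in $x$ and is below $0.61$ at both endpoints, while $\pi^2/16>0.616$.

\emph{Four bits.} For $M=16$ and $0.478\le\sigma\le0.8$, the added variance in Eq.~\eqref{eq:explicit} is below $1/(216\pi)<0.0015$. The choice $\sigma^2=\sigma_\infty^2-0.0015$ lies in this range, because $0.48^2-0.0015>0.478^2$. At this noise level $G_{16}\to0$. The relative loss in variance is at most $0.0015/0.48^2<0.66\%$, which is below $0.03$~dB.
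\end{proof}

\end{document}
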